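\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\matr#1#2#3#4{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\def\diag{\operatorname{diag}}
\def\MV{\operatorname{MV}}
\def\C{\mathbb C}
\def\A{\mathbf a}\def\B{\mathbf b}\def\K{\mathbf c}
\begin{document}

\begin{center}
{\Large\bf Tetrahedron maps from the ferro-electric local
Yang--Baxter equation with any number of parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}:
Sergeev listed the maps defined by the ferro-electric local Yang--Baxter
equation when each weight matrix depends on one parameter. We remove the
restriction on the number of parameters. We find all algebraic families of
invertible weights for which the equation defines a birational map, and decide
which of these maps solve the functional tetrahedron equation. Besides the
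one-parameter solutions there are exactly three types. Each has two
parameters, so no solution has three or more. The other birational maps
show that unique solvability does not imply the tetrahedron equation.}

\bigskip\noindent
{\bf Key words:} Tetrahedron equation, local Yang--Baxter equation,
birational maps.

\section{Introduction}

For ferro-electric weights, the local Yang--Baxter equation (LYBE) of Maillet
and Nijhoff \cite{MN} reduces to Korepanov's equation \cite{K,S}
\begin{equation}\label{lybe}
X_{12}X_{13}X_{23}=X'_{23}X'_{13}X'_{12}.
\end{equation}
Here $X_{12},X_{13},X_{23}$ are $2\times2$ matrices $X_1,X_2,X_3$ acting on
the indicated coordinates of $\C^3$. If all six matrices are confined to a
suitable family, (\ref{lybe}) defines a map
$R:(X_1,X_2,X_3)\mapsto(X_1',X_2',X_3')$. One then asks whether $R$ solves
the functional tetrahedron equation (TE)
\begin{equation}\label{te}
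R_{123}R_{145}R_{246}R_{356}=R_{356}R_{246}R_{145}R_{123}.
\end{equation}

Sergeev \cite{S} listed the one-parameter families and outlined a derivation;
see also \cite{KKS}. Examples with more parameters were found by Bazhanov and
Sergeev \cite{BS} and by Konstantinou-Rizos \cite{KR1}. Families for which
(\ref{lybe}) is only a correspondence are studied in \cite{IKR,KSV}, and
\cite{IKR} raises the prospect of a wider classification. To our knowledge,
no classification beyond one parameter has been given. We give one here.

Write $X=\matr abcd$ and $\Delta=ad-bc$. We use the following terms.
\begin{itemize}
\item A \emph{family} is an irreducible closed subvariety
$V\subset GL_2(\C)$ of positive dimension.
\item Its \emph{stratum} $\Sigma$ consists of all invertible matrices with
zeros in the entries that vanish identically on $V$.
\item $V$ is \emph{admissible} if the two sides of (\ref{lybe}), as maps
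$V^3\to GL_3$, have images with the same closure $S$.
\item $V$ is \emph{single-valued} if, moreover, both maps are birational onto
$S$. This is the uniqueness assumption of \cite{S}, in both directions.
\end{itemize}
\emph{Equivalence} is generated by transposition, inversion, the \emph{flip}
$a\leftrightarrow d$, $b\leftrightarrow c$, and the \emph{scaling}
$(a,d)\to(ta,d/t)$. These replace $R_{123}$ by a conjugate of $R_{123}^{\pm1}$
or $R_{321}^{\pm1}$. They preserve both properties above, and also (\ref{te}).

We continue the lettering of \cite{S}. Below, $x,y$ are parameters and $k\ne0$
is a constant.
\begin{gather*}
(\alpha)\ \matr1x0k\qquad(\beta)\ \matr1x{k/x}0\qquad
(\gamma)\ \matr x0{1-x}1\qquad(\delta)\ \matr x1{1-x}0\\
(\epsilon)\ \matr x{1+ix}{1-ix}x\qquad
(\zeta_\pm)\ \{X\in O_2:\Delta=\pm1\}\qquad(\eta)\ \matr x110\\
(\iota)\ \matr x{1-x}{1-y}y\qquad
(\kappa)\ \matr{x^p}y{(x^{p+q}-k)/y}{x^q}\\
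(\lambda)\ \matr x{(1-k)xy}0{1-y(1-kx)}.
\end{gather*}
In $(\kappa)$, $p$ and $q$ are coprime integers with $p+q>0$. In $(\lambda)$,
$k\neq1$.

The \emph{weight} of a Laurent monomial in $a,b,c,d$ is
$n=(n_1,n_2;n_3,n_4)$, the list of its degrees in rows $1,2$ and columns
$1,2$. We name weights by monomials; $ad$ and $bc$ have the same weight.
A \emph{term} of weight $n$ on $\Sigma$ is a monomial of that weight in the
nonvanishing entries, times a nonzero coefficient. The coefficient is a
rational function of $bc/ad$ if $\Sigma=GL_2$, and a constant otherwise.

\begin{theorem}
Let $V$ be a family with stratum $\Sigma$.
\begin{itemize}
\item[(A)] If $V$ has codimension at least $2$ in $\Sigma$, it is admissible
if and only if it is equivalent to one of $(\alpha)$--$(\eta)$, $(\iota)$,
$(\kappa)$.
\item[(B)] If $V$ has codimension $1$, it is single-valued if and only if
$\dim\Sigma\ge3$ and, up to equivalence, its equation is one of
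\[
\begin{array}{lll}
{\rm(I)}&\A=\B+\K,&\text{with terms of weights }a,\ b,\ c,\\
{\rm(II)}&t_1+t_2+t_3+t_4=0,&\text{with terms of weights }b,\ d,\ b/a,\ 1.
\end{array}
\]
\item[(C)] $V$ is single-valued and its map solves (\ref{te}) if and only if
$V$ is equivalent to $(\alpha)$, $(\beta)$, $(\gamma)$, $(\delta)$,
$(\epsilon)$, $(\eta)$, $(\iota)$, $(\lambda)$, or $(\kappa)$ with $p+q=1$.
\end{itemize}
\end{theorem}

Section 2 proves (B) and the necessity in (A). Section 3 proves the rest.

\section{Local Yang--Baxter equation}

\subsection{Gauge freedom}

The two sides of (\ref{lybe}) are
\begin{align*}
M&=\begin{pmatrix}
a_1a_2&b_1a_3+a_1b_2c_3&b_1b_3+a_1b_2d_3\\
c_1a_2&d_1a_3+c_1b_2c_3&d_1b_3+c_1b_2d_3\\
c_2&d_2c_3&d_2d_3\end{pmatrix}\\
&=\begin{pmatrix}
a_1'a_2'&a_2'b_1'&b_2'\\
a_3'c_1'+a_1'c_2'b_3'&a_3'd_1'+b_1'c_2'b_3'&d_2'b_3'\\
c_1'c_3'+a_1'c_2'd_3'&d_1'c_3'+b_1'c_2'd_3'&d_2'd_3'\end{pmatrix}.
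\end{align*}
A tilde marks an entry of the inverse matrix. Comparing $M$, $M^{-1}$ and
$\det M$ on both sides shows, as in \cite{S}, that
\begin{equation}\label{inv}
a_1a_2,\quad\tilde a_1\tilde a_2,\quad d_2d_3,\quad\tilde d_2\tilde d_3,\quad
\Delta_1\Delta_2\Delta_3
\end{equation}
equal their primed counterparts. Where the denominators are nonzero, put
\[
r=\frac ba,\quad\bar r=\frac cd,\quad s=\frac bd,\quad\bar s=\frac ca,\quad
m=\frac{bc}{ad},\quad\nu=1-m=\frac1{a\tilde a}=\frac1{d\tilde d}.
\]
The first row of $M$ and the first column of $M^{-1}$ give
\begin{equation}\label{aff}
r_1'=\frac{a_3r_1+b_2c_3}{a_2},\qquad
\bar r_1'=\frac{\tilde a_3\bar r_1-\tilde c_2\tilde b_3}{\tilde a_2}.
\end{equation}
If $r$ is a nonzero constant on an admissible family, (\ref{aff}) reads
$a_2(1-c_3)=a_3$. Hence
\begin{equation}\label{rconst}
r=\text{const}\ne0\quad\Longrightarrow\quad a=\text{const},\ c=0.
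\end{equation}

Draw a product with a line for each coordinate and a crossing for each factor.
The four edges at a crossing correspond to its two rows and two columns. A
\emph{gauge transformation} assigns $g\in\C^*$ to each edge and acts by
\begin{equation}\label{gauge}
X\to\diag(g_1,g_2)\,X\,\diag(g_3,g_4)^{-1}.
\end{equation}
It is \emph{inner} if $g=1$ on the outer edges. Let $\Sigma^\circ\subset\Sigma$
be the torus on which no further entry vanishes. The following fact is due to
Korepanov for $GL_2$ \cite{K,KKS}.

\begin{lemma}\label{l1}
Each side of (\ref{lybe}), and the product
$X_{34}X_{24}X_{14}X_{23}X_{13}X_{12}$, determines its factors in
$\Sigma^\circ$ up to inner gauge. Every stratum is admissible, with
$\dim S=3\dim\Sigma-3$.
\end{lemma}

\begin{proof}
Let $M$ be the right side of (\ref{lybe}) or the sixfold product. The rows of
the last factor are proportional to $(M_{11},M_{12})$ and
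$(-\tilde M_{21},\tilde M_{11})$; if $a$ or $d$ vanishes on $\Sigma$, the
direction of that row is known in advance. So this factor is determined up to
gauge and can be cancelled. Repeat with the other factors on line 1, and then
with line 2. Transposition gives the left side of (\ref{lybe}).

Inner gauge acts freely, so both images have dimension $3\dim\Sigma-3$. This is
the dimension of the set of all matrices with their common pattern of zeros.
\end{proof}

In particular, $V=\Sigma$ is never single-valued. In \S\S2.2--2.3, $V$ is
admissible and has codimension at least $2$.

\subsection{Curves with a vanishing entry}

If $\Sigma\ne GL_2$, then $V$ is a curve and exactly one entry vanishes. Up to
equivalence it is $c$ or $d$.

If $c=0$ and $a,d$ are constant, we have $(\alpha)$. If $d=0$ and $a$ is
constant, scale to $a=1$. Then $b$ is nonconstant by (\ref{rconst}),
$b_1'=b_1+b_2c_3$, and $\Delta_1'=\Delta_1$ by (\ref{inv}). Varying $X_2$ shows
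that $\Delta$ is constant, which is $(\beta)$.

In the remaining cases we may take $a$ nonconstant, exchanging $a$ and $d$ if
$c=0$. Then $r$ is nonconstant by (\ref{rconst}). If $b$ is constant, the entry
$M_{13}$ gives $d=0$ and $b=1$. If $c$ is constant too, $M_{31}$ gives $c=1$,
which is $(\eta)$. Otherwise we transpose. So assume that $a,b,r$ are all
nonconstant.

Let $U$ be the closure of $\{(a_1a_2,b_1,a_1b_2)\}$, a surface. By the right
side of (\ref{lybe}), the first rows of the matrices in $S$ form an irreducible
set of dimension at most $2$. Hence $UX_{23}$ does not depend on $X_3$.

Let a dot denote $a\,d/da$ along $V$, and put $\ell=\dot b/b$. The matrix
$\xi=\dot X_3X_3^{-1}$ is upper triangular. Its entry $\xi_{12}$ is a nonzero
multiple of $1-\ell_3\not\equiv0$, and $\xi_{22}$ is the logarithmic
derivative of the nonzero entry in the second row of $X_3$. The vector
$(0,(b_1,a_1b_2)\xi)$ is tangent to $U$, so it is proportional to
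$(0,\ell_1b_1,(1-\ell_2)a_1b_2)$. Thus
\[
\xi_{12}\,\ell_1r_1/b_2+\xi_{22}\,\ell_1=\xi_{11}(1-\ell_2).
\]
Since $b_2$ varies, both $\xi_{12}\ell_1r_1$ and $\xi_{22}\ell_1$ are
independent of $X_1$. So $\ell r=db/da$ is a constant $k\ne0$. Then $\ell$ is
nonconstant and $\xi_{22}=0$. Therefore $b=b_0+ka$, and $c,d$ are constant.

The right side of (\ref{lybe}) now satisfies
$kM_{12}-b_0M_{13}=k^2M_{11}-b_0^2$. On the left side this says
\[
b_1(ka_3-b_0b_3)+a_1b_2(kc-d)=k^2a_1a_2-b_0^2 .
\]
The dependence on $X_3$ forces $b_0=1$, and then $kc-d=k$. After scaling, $V$
is the transpose of $(\gamma)$ or $(\delta)$.

\subsection{Curves and surfaces with no vanishing entry}

Now $\Sigma=GL_2$ and $\dim V\le2$. Multiplying the two formulas (\ref{aff})
gives
\begin{equation}\label{m}
\nu_3m_1'=(1+u)(\nu_2m_1-m_2m_3/u),\qquad u=b_2\bar s_3/r_1 .
\end{equation}
If $m_1'$ is algebraic over $\C(m_1,m_2,m_3)$, so is $u$. As the $X_i$ are
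independent, $r,b,\bar s$ are then algebraic over $\C(m)$, and so are all four
entries. We conclude:
\begin{quote}
$(*)$\quad $m$ is nonconstant, and if $\dim V=2$ then $m_1'$ is not algebraic
over $\C(m_1,m_2,m_3)$.
\end{quote}

Formula (\ref{aff}) is a map $\phi=\phi(X_2,X_3)$ of the $(r,\bar r)$ plane
acting affinely on each coordinate separately. Its determinant is
$\nu_2/\nu_3$, and the product of the coordinates of $\phi^{-1}(0)$ is
$-m_2m_3/\nu_2$. These two functions of $(m_2,m_3)$ are algebraically
independent.

\begin{lemma}\label{l2}
Suppose a set of maps of this form carries one fixed irreducible curve onto
another, and the two quantities just named take a Zariski dense set of values
in $\C^2$. Then the curves are straight lines.
\end{lemma}

\begin{proof}
The stabilizer of the first curve has dimension at least $2$. Suppose the curve
is $\bar r=f(r)$ with $f$ nonconstant. A nonzero vector field of the stabilizer
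has a nonzero $\partial_r$ component, so both $\partial_r$ and $r\partial_r$
occur as such components. Hence $f'$ and $rf'$ are affine functions of $f$,
and $f$ is fractional linear. A finite pole is impossible because $f'$ is
affine in $f$.
\end{proof}

\paragraph{The image of $V$ in the $(r,\bar r)$ plane is a curve.}
Every $\phi$ preserves it, so it is a line $Ar+B\bar r=C$. By (\ref{rconst})
and its flip, $AB\ne0$. Invariance of the line means
$a_3/a_2=\tilde a_3/\tilde a_2$ and, after eliminating $\bar r_2$,
\begin{equation}\label{line}
Ar_2(c_3-\tilde b_3)+C(\tilde b_3-1)+Ca_3/a_2=0 .
\end{equation}
So $a/\tilde a=a\Delta/d=a^2\nu$ is constant, and $a$ is not.

If $C=0$, then $c=-b/\Delta$, and the flipped family gives $b=-c/\Delta$.
Thus $\Delta=\pm1$ and $a/d$ is constant. Scaling to $a=\Delta d$ gives
$(\zeta_\pm)$.

If $C\ne0$, (\ref{line}) gives $1/a=k_0+k_1r$ with constants $k_0$ and
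$k_1\neq0$. Substituting back gives $\tilde b=1-k_0a=k_1b$ and
$A(c-\tilde b)=-Ck_1a$. So $\Delta$ and $a/d$ are constant, and we scale to
$a=d$. The entry $c$ is affine in $a$ with constant term $1$. By the flip, so
is $b$. Then $bc=a^2-\Delta$ forces $\Delta=-1$ and $\{b,c\}=\{1\pm ia\}$,
which is $(\epsilon)$.

\paragraph{The functions $r,\bar r$ are independent.}
Then $\dim V=2$. The functions $s,\bar s$ are independent too, since otherwise
the previous case would apply to $V^T$. Put
$P=(b_1,a_1b_2)$ and $Q=(\tilde c_1,\tilde a_1\tilde c_2)^T$. The first row
of $M$ and the first column of $M^{-1}$ are
\[
(a_1a_2,\ PX_3),\qquad(\tilde a_1\tilde a_2,\ X_3^{-1}Q).
\]
By the right side of (\ref{lybe}), these pairs form an irreducible set of
dimension at most $4$. Let $U$ be the closure of
$\{(a_1a_2,P;\tilde a_1\tilde a_2,Q)\}$. A generic point of $U$ determines
$r_2,\bar r_2$, hence $X_2$ up to finitely many choices, and then
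$r_1,\bar r_1$. So $\dim U=4$, and all $X_3\in V$ carry $U$ to the same
variety. Therefore $V\subset GX_0$, where $X_0\in V$ and $G\subset GL_2$ is the
identity component of the stabilizer of $U$.

\emph{Suppose first that $a_1a_2$ and $\tilde a_1\tilde a_2$ are independent.}
Fixing them generically cuts out of $U$ a $G$-invariant surface in a quadric
$PQ=\text{const}\ne0$. The group $SL_2$ is transitive on this quadric. The
Borel subgroup fixing a line $\C e$ is transitive on the part where $Pe\ne0$
and $Q\notin\C e$. The surface meets that part, because $P\propto(r_1,b_2)$ and
$Q\propto(-\bar r_1,\tilde c_2)^T$. So $G$ contains neither group. Hence
$\dim G=2$ and $V=GX_0$.

Let $e$ be any common eigenvector of the solvable group $G$, and put
$f=X_0^{-1}e$. Then $Xf\in\C e$ on $V$. As $r,\bar r,s,\bar s$ are nonconstant,
no coordinate of $e$ or $f$ vanishes. Scale so that $e=(1,1)^T$.

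The two sides of (\ref{lybe}) show that $S$ is invariant under left
multiplication by $G_{12}$ and by $G_{23}$. So the Lie algebra $\mathfrak h$
generated by $\mathfrak g_{12},\mathfrak g_{23}$ has dimension at most $6$,
where $\mathfrak g=\operatorname{Lie}G$.

If $\mathfrak g=\langle1,\xi\rangle$, both off-diagonal entries of $\xi$ are
nonzero, since no coordinate vector is an eigenvector. Commutators with
$\diag(0,1,1)$ and $\diag(1,1,0)$ then put the matrix units
$E_{12},E_{21},E_{23},E_{32}$ in $\mathfrak h$. This is impossible, so
$1\notin\mathfrak g$.

Hence $\mathfrak g$ is nonabelian, and is spanned by $n=\matr1{-1}1{-1}$ and an
element $\xi$ with $\xi e=k_1e$ and $(1,-1)\xi=k_2(1,-1)$. The two copies of $n$
generate an $\mathfrak{sl}_2$ whose only proper nonzero submodules in $\C^3$
are $\C(1,1,1)^T$ and the kernel of $(1,-1,1)$. If $k_1k_2\neq0$, the copy of
$\xi$ on coordinates $1,2$ preserves neither. Then $\mathfrak h$ acts
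irreducibly, and $[\mathfrak h,\mathfrak h]$ is $\mathfrak{sl}_3$ or
$\mathfrak{so}_3$. The first is too large, and the second contains no reducible
$\mathfrak{sl}_2$. So $k_1k_2=0$.

Passing to inverse transposes and rescaling if necessary, we get
$V=\{X:Xf=e\}$. The right side of (\ref{lybe}) satisfies
$f_1^2M_{11}+f_1f_2M_{12}+f_2M_{13}=1$, so
\[
f_1^2a_1a_2+f_2\,PX_3(f_1,1)^T=1 .
\]
Independence of $X_3$ gives $f_2=1$. The equation then becomes
$(f_1-1)a_1(f_1a_2-1)=0$. So $f=e$, which is $(\iota)$.

\emph{Suppose now that the assumption fails for $V$ and for its flip.}
The image of $V$ under $(a,\nu)$ is a curve in $(\C^*)^2$ whose product with
itself is a curve. It is therefore a coset of a subtorus, and the same holds
for $(d,\nu)$. So positive powers of $a$, $d$ and $\Delta=\nu ad$ are constant
multiples of powers of $\nu$; say $\Delta^j=\text{const}\cdot\nu^l$. By
(\ref{inv}), $(\nu_1')^l=\nu_1^l$, so $l=0$ by $(*)$.

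Thus $\Delta$ is constant, and $(a,d)$ runs over a coset of a one-dimensional
subtorus on which $ad$ varies. After scaling, $(a,d)=(x^p,x^q)$. These
conditions define the irreducible surface $(\kappa)$. This proves the necessity
in (A).

\subsection{Hypersurfaces}

Let $V$ have codimension $1$, and let $W$ be the set of weights occurring in
its irreducible equation. Take a generic triple in $\Sigma^3$ on the right of
(\ref{lybe}). By Lemma \ref{l1}, the triples in $V^3$ with the same product are
those of the form
\[
\diag(h_1,h_2)X_1',\quad\diag(1,h_3)X_2'\diag(h_1^{-1},1),\quad
X_3'\diag(h_2^{-1},h_3^{-1})
\]
that lie in $V^3$. These are three reduced equations for $h\in(\C^*)^3$. Their
exponents are $(n_1,n_2,0)$, $(-n_3,0,n_2)$ and $(0,-n_3,-n_4)$, for $n\in W$.
Since the triple is generic, the three hypersurfaces are translated
generically and independently.

Generic translates of three reduced hypersurfaces in $(\C^*)^3$ meet
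transversally \cite{Kl}, and the number of common points is the mixed volume
of the Newton polytopes \cite{B}. (Bernstein's condition holds, as each face
system has three generically translated equations in two variables.) The mixed
volume is monotone, and for three segments it is the absolute value of the
determinant. Call our number $\MV(W)$. For the left side of (\ref{lybe}) the
number is $\MV(W^T)$, where $n^T=(n_3,n_4;n_1,n_2)$. So $V$ is single-valued
exactly when both numbers are $1$. Assume this.

Call $n_1-n_4=n_3-n_2$ the \emph{level} of $n$. If $n$ is a difference of two
elements of $W$, monotonicity bounds $|n_2n_3(n_2-n_3)|$ and
$|n_1n_4(n_1-n_4)|$ by $1$. Both are even, so both vanish. A difference of
nonzero level is therefore a multiple of one of the weights
\begin{equation}\label{four}
a,\quad a/b,\quad a/c,\quad a/bc .
\end{equation}
These form a parallelogram on level $1$, and any three are linearly
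independent. Also, $W$ is not collinear, since its mixed volume would then be
even.

Suppose $W$ lies on one level. After translation its weights are $b^jc^l$, and
the points $(j,l)$ span a polygon $\Pi$. The second polytope is a segment.
Projecting along it shows that $\MV(W)$ is a multiple of the mixed area of
$\Pi$ and $-\Pi$. This is at least $2$, because $\Pi$ contains a unimodular
triangle. So one level is impossible.

Three points on distinct levels must be collinear by (\ref{four}), and then all
of $W$ is collinear. Hence $W$ has exactly two levels. Their gap divides every
difference, and so it divides $\MV(W)$ and equals $1$.

If each level has at least two points, the differences between the levels fill
the parallelogram, and each level is a translate of one of its sides. Up to
translation and transposition, $W=\{a,a/b,1,c\}$. This is type (II).

Otherwise, after a flip and a translation, $W=\{a\}\cup W_0$ with
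$W_0\subset\{1,b,c,bc\}$ and $|W_0|\geq2$. Equivalences realize the exchanges
$b\leftrightarrow c$ and $1\leftrightarrow bc$. With generic coefficients, the
three equations involve the following monomials:
\[
\begin{array}{l|lll|c}
W_0&\text{first}&\text{second}&\text{third}&\MV\\\hline
\{1,b\}&1,h_1&1,h_1&1,h_2^{-1},h_3^{-1}&0\\
\{1,bc\}&1,h_1^{-1},h_2&1,h_1,h_3&1,h_2,h_3^{-1}&2\\
\{1,b,c\}&1,h_1,h_2&1,h_1,h_3&1,h_2^{-1},h_3^{-1}&2
\end{array}
\]
In the last two rows, eliminating $h_2,h_3$ leaves a quadratic. By
monotonicity only $W_0=\{b,c\}$ remains, which is type (I).

Both types involve the weight $a/b$, which does not exist when $\dim\Sigma=2$.
Conversely, both types are single-valued, as follows.

For type (II), the transformation (\ref{gauge}) turns the equation into
\begin{equation}\label{lin}
t_1g_1+t_2g_2+t_3g_3+t_4g_4=0 .
\end{equation}
On either side of (\ref{lybe}) this is a generically nonsingular linear system
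for the three inner $g$'s, and its solution generically has no zero coordinate.

For type (I), the quantities
\[
Q_1=\frac{\B_1'}{\A_1'},\ \ Q_2=\B_2',\ \ Q_3=\frac{\K_3'}{\A_3'},\ \
Q_4=\A_1'\A_2',\ \ Q_5=\K_1'\A_3',\ \ Q_6=\A_1'\K_2'\B_3'
\]
are invariant under inner gauge, so they are functions of $M$. When rows or
columns of $M$ are rescaled, they transform like
$M_{12}/M_{11}$, $M_{13}$, $M_{33}/M_{23}$, $M_{11}$, $M_{21}$, $M_{21}$
respectively. The three equations $\A_i'=\B_i'+\K_i'$ have the unique solution
\begin{equation}\label{cone}
\A_2'=Q_2+\frac{Q_6}{Q_5}\,\frac{1-Q_1}{1-Q_3},\qquad
\A_1'=\frac{Q_4}{\A_2'},\qquad\A_3'=\frac{Q_5}{(1-Q_1)\A_1'} .
\end{equation}
Transposition preserves type (I) and handles the other side. This proves (B).

\section{Solutions of the functional TE}

Number the factors of $X_{12}X_{13}X_{23}X_{14}X_{24}X_{34}$ from $1$ to $6$.
\emph{Route A} applies the moves $123,145,246,356$ in this order, and
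\emph{route B} applies them in the opposite order. The TE says that the
results agree. By Lemma \ref{l1}, they differ at most by an inner gauge
transformation.

Call $V$ \emph{rigid} if no two distinct matrices of $V\cap\Sigma^\circ$ differ
by a diagonal factor on the left. An inner gauge transformation between two
configurations in a rigid family is trivial, as one sees by working from the
right end of the product. So a rigid admissible family is single-valued and
solves the TE.

\subsection{Cases $(\alpha)$--$(\eta)$}

The solutions of (\ref{lybe}) for $(\alpha)$--$(\epsilon)$ are given in
\cite{S}. The family $(\eta)$ gives
\[
(x_1,x_2,x_3)\mapsto
\Bigl(\frac{x_1x_2}{x_1+x_3},\ x_1+x_3,\ \frac{x_2x_3}{x_1+x_3}\Bigr).
\]
This is Lusztig's transformation \cite{L}, which appears in \cite{S} as a limit.

The families $(\alpha),(\beta),(\eta)$ are visibly rigid. The transposes of
$(\gamma),(\delta)$, and $(\epsilon)$ scaled by $t=-i$, have row sums $1$ and
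so are rigid too.

For $(\zeta_\pm)$, both sides of (\ref{lybe}) are Euler decompositions of one
component of $O_3$, so these families are admissible. They are not
single-valued, because the inner gauge $h_1=h_2=h_3=-1$ preserves them.

\subsection{Case $(\iota)$}

This family is rigid. Hence both products are dense in the six-dimensional
group fixing $(1,1,1)^T$. So the family is admissible, and its map solves the
TE. The map is given by
\[
a_2'=1-b_1b_3-a_1b_2d_3,\qquad
\tilde d_2'=1-\tilde c_1\tilde c_3-\tilde a_1\tilde c_2\tilde d_3,
\]
which determine $X_2'$, and by (\ref{inv}), which then determines $X_1',X_3'$.

\subsection{Case $(\kappa)$}

By (\ref{m}), $m_1'\ne1$ generically. So the cancellation in Lemma \ref{l1}
can be carried out, and it produces a right side in $GL_2^3$. Choose any root
$x_1'$ of $(x_1')^{p+q}=k/\nu_1'$, and put
\begin{equation}\label{x}
x_2'=x_1x_2/x_1',\qquad x_3'=x_3x_1'/x_1 .
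\end{equation}
By (\ref{inv}), $(x_i')^{p+q}=k/\nu_i'$ for all $i$. Use the inner gauge to set
$a_1'=(x_1')^p$, $d_1'=(x_1')^q$ and $d_2'=(x_2')^q$. Then (\ref{inv}) gives
the required values of $a_2'$, $d_3'$, $\Delta_3'$ and $a_3'$ in turn. Since
$V^T=V$, the family is admissible. Explicitly,
\begin{gather*}
y_2'=y_1y_3+x_1^py_2x_3^q,\qquad
(x_2')^{p+q}=k+y_2'\,\frac{x_1^qc_2x_3^p-kc_1c_3}{k^2},\\
y_1'=\frac{y_1x_3^p+x_1^py_2c_3}{(x_2')^p},\qquad
y_3'=\frac{x_1^qy_3+c_1y_2x_3^q}{(x_2')^q}.
\end{gather*}
As $p,q$ are coprime, (\ref{inv}) forces (\ref{x}), so there are exactly $p+q$
solutions. If $p+q=1$, then $x=k/\nu$ is gauge invariant. The family is then
rigid, and its map solves the TE.

The exponents $(1,1)$ give the weights of \cite{BS}, and $(1,0)$ gives the
nonlinear Schr\"odinger weights of \cite{KR1}.

\subsection{Case $(\lambda)$}

For any family of type (II), $R$ can be described linearly. Fix a generic
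solution of (\ref{lybe}) in $\Sigma$. The triples in $V^3$ that are gauge
equivalent to either side are given by the nowhere zero solutions $g$ of
(\ref{lin}). The map $R$ keeps the six outer $g$'s and recomputes the inner
ones.

For six factors, fix configurations in $\Sigma$ along both routes with the same
end, as Lemma \ref{l1} allows. Solving (\ref{lin}) one crossing at a time shows
that nowhere zero solutions are dense. So the TE holds exactly when the two
composite linear maps of $g$ agree.

The flip preserves type (II), exchanging $t_1\leftrightarrow t_2$ and
$t_3\leftrightarrow t_4$. It is therefore enough to treat the strata $c=0$,
$a=0$ and $GL_2$. Here we take $c=0$. After scaling, the equation is
\[
\theta_1b+\theta_2\,b/a=1-d,\qquad\theta_1\theta_2\ne0 .
\]
Put $\omega=\theta_1+\theta_2$ and $k=-\theta_1/\theta_2$. We show that the TE
holds exactly when $\omega=1$, which is the family $(\lambda)$.

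Every configuration is gauge equivalent to one made of matrices $\matr1w01$,
and we take these as the fixed configurations. They transform by the map
$(\alpha)$, namely $w_2\to w_2+w_1w_3$. At a crossing put $\sigma=g_3-g_1$ and
$J=\theta_1g_1+\theta_2g_3$. Then (\ref{lin}) reads $g_4-g_2=wJ$. Equating the
total increments of $g$ along the three lines gives
\begin{gather*}
\sigma_1+\sigma_2=\sigma_1'+\sigma_2',\qquad
w_1J_1+\sigma_3=\sigma_3'+w_1J_1',\\
w_2J_2+w_3J_3=w_3J_3'+(w_2+w_1w_3)J_2' .
\end{gather*}
If $u_1,u_2$ are the values of $g$ on the outer row edges of lines $1,2$, then
\[
\begin{array}{ll}
J_1=\omega u_1+\theta_2\sigma_1,&
J_1'=\omega(u_1+\sigma_2')+\theta_2\sigma_1',\\
J_2=\omega(u_1+\sigma_1)+\theta_2\sigma_2,&
J_2'=\omega u_1+\theta_2\sigma_2',\\
J_3=\omega(u_2+w_1J_1)+\theta_2\sigma_3,&
J_3'=\omega u_2+\theta_2\sigma_3'.
\end{array}
\]
Let $E=\theta_1\sigma_1+\theta_2\sigma_1'$. The first two equations give
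$J_2'=J_2-E$ and $J_3-J_3'=w_1(\omega J_2'+\theta_2E)$. The third then gives
\begin{equation}\label{E}
\sigma_1'=k\sigma_1+\frac E{\theta_2},\qquad
E=\frac{(1-\omega)\,w_1w_3J_2}{w_2+(1-\theta_1)w_1w_3}.
\end{equation}

If $\omega=1$, the move is
\[
\sigma_1'=k\sigma_1,\qquad\sigma_2'=\sigma_2+(1-k)\sigma_1,\qquad
\sigma_3'=\sigma_3+w_1(k\sigma_1-\sigma_2).
\]
Substitution shows that both routes end with
\begin{align*}
\sigma_1&\to k^2\sigma_1,\\
\sigma_2&\to k\sigma_2+k(1-k)\sigma_1,\\
\sigma_3&\to k\sigma_3+kw_1(k\sigma_1-\sigma_2),\\
\sigma_4&\to\sigma_4+(1-k)(\sigma_1+\sigma_2),\\
\sigma_5&\to\sigma_5+(1-k)\sigma_3+w_1(k\sigma_1-(1-k)\sigma_2-\sigma_4),\\
\sigma_6&\to\sigma_6+w_2(k\sigma_2-\sigma_4)+w_3(k\sigma_3-\sigma_5).
\end{align*}
The $\sigma$'s and the outer values determine $g$, so the TE holds. In the
parameters of $(\lambda)$, with $d=1-y(1-kx)$, the map is
\[
\begin{array}{ll}
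x_1'=1-kx_2(1-x_1),&y_1'=y_1x_3/x_2,\\
x_2'=x_1x_2/x_1',&y_2'=x_1'\bigl(y_2d_3+(1-k)y_1'y_3\bigr),\\
x_3'=x_3d_1/d_1',&y_3'=y_3d_1'/d_2'.
\end{array}
\]

Now let $\omega\ne1$, and compare the final values of $\sigma_1$. Let a hat
denote a value after the first two moves of route B, so that
$\hat w_4=w_4+w_2w_6$ and $\hat w_5=w_5+w_3w_6$. The quantities
$J_2,J_4,\hat J_2,\hat J_4$ depend only on $w_2,w_4,w_6$ and the initial values
of $g$ on line $1$. By (\ref{E}), the TE requires
\[
\frac{w_5J_4}{w_4+(1-\theta_1)w_1w_5}
-\frac{k\,\hat w_5\hat J_4}{\hat w_4+(1-\theta_1)w_1\hat w_5}
\]
to be independent of $w_5$. If $\theta_1\ne1$, the two poles differ, so this
fails. If $\theta_1=1$, then $k\theta_2=-1$ and
$\hat J_4=J_4(1+\theta_2w_2w_6/w_4)$. The requirement becomes
$w_4+w_2w_6=kw_4-w_2w_6$, which also fails.

\subsection{The remaining hypersurfaces}

To finish the proof of (C), we show that no other family in (B) solves the TE.

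\paragraph{Type (I).}
Here $V$ is invariant under multiplication by scalars. Replacing $X_1$ by
$tX_1$ multiplies rows $1,2$ of $M$ by $t$. By (\ref{cone}), $X_1'$ changes
only by a scalar, and
\begin{equation}\label{mob}
\frac1{\A_1'}=\frac{Q_2}{Q_4}+\frac{Q_6(1-Q_1)}{Q_4Q_5\,(t-Q_3)},
\end{equation}
with the $Q$'s taken at $t=1$. As $t\to\infty$, $X_1'$ tends to a generic point
of $V$. Indeed, $m_1'$ (in the stratum $GL_2$), $Q_1$ and $Q_4/Q_2$ are
independent, as rescaling the columns of $M$ shows. So along route A the final
$X_1$ stays bounded as $t\to\infty$. It also does not depend on $X_6$.

Along route B, replace $X_6$ by $\varepsilon X_6$ and let $\varepsilon\to0$.
This is a gauge transformation, so every later configuration stays in its
gauge orbit. In the move $356$, $Q_1$ and $Q_2$ acquire the factor
$\varepsilon$, and the other $Q$'s are unchanged. By (\ref{cone}), the new
$X_3$ and $X_5$ have the form $Y\diag(1,\varepsilon)$, with $Y$ convergent in
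$\Sigma^\circ$.

The new $X_6$ tends to the point with $\K/\A=Q_3$ and $\B=Q_6/Q_4$. This point
is generic, as rescaling the rows of $M$ shows. Hence the move $246$ produces
$X_2,X_4$ that converge in $\Sigma^\circ$.

In each of the last two moves, $M$ is therefore a matrix converging within its
gauge orbit, times $\diag(1,1,\varepsilon)$. So $Q_2\to0$, and the other $Q$'s
have finite nonzero limits. The limit of $Q_1$ is not $1$, since by (\ref{aff})
it varies with the row directions of $X_1$.

With $Q_2=0$, (\ref{mob}) makes $\A_1'$ a nonconstant affine function of $t$.
So in the limit the final $\A_1$ is a nonconstant affine function of $t$. This
contradicts route A.

\paragraph{Type (II), in the strata $GL_2$ and $a=0$.}
Put $\tau=t_1/t_2$. Consider a solution of (\ref{lin}) supported on the two row
edges of $X_1$, with values $(1,-\tau(X_1))$. After the move, the column edges
of $X_1'$ carry $0$, and its row edges carry $\Lambda\cdot(1,-\tau(X_1'))$ for
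some $\Lambda$. Eliminating the third inner edge from the equations at $X_2'$
and $X_3'$ gives
\begin{equation}\label{mult}
\Lambda=C\,\frac{\tau(X_1)-N}{\tau(X_1')-D},\quad
N=-\frac{t_1}{t_2}(X_2')\,\frac{t_4}{t_1}(X_3'),\quad
D=-\frac{t_3}{t_2}(X_2')\,\frac{t_4}{t_3}(X_3').
\end{equation}
The factor $C\neq0$ also depends only on $X_2',X_3'$.

The function $\tau$ depends only on the point $z=(\bar s,s)$, or on $z=s$ when
$a=0$. The transpose of (\ref{aff}) gives $z(X_1)=\phi(z(X_1'))$, where
$\phi=\phi(X_2'^T,X_3'^T)$. In particular,
\begin{equation}\label{s}
s_1=\frac{\Delta_2'd_3's_1'-b_2'c_3'}{d_2'\Delta_3'} .
\end{equation}

On each route $X_1$ takes part in two moves, and the two factors (\ref{mult})
multiply. Assume the TE, so that the two products are equal as functions of the
initial $z$. Write $Y_{ij}$ for the matrices after two moves of route A, and
$Z_{ij}$ for the final ones. With $H=Y_{23}Y_{13}Y_{24}Y_{14}$ we have
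\[
HY_{34}=Z_{34}Z_{24}Z_{14}Z_{23}Z_{13}.
\]
The product for route A does not depend on $Y_{34}$. The product for route B is
\begin{equation}\label{prod}
\text{const}\cdot\frac{\tau(z)-\hat N}{\tau(z')-\hat D}\cdot
\frac{\tau(z')-N^*}{\tau(z'')-D^*},\qquad z=\hat\phi(z'),\quad z'=\phi^*(z''),
\end{equation}
where hats refer to $(Z_{14},Z_{24})$ and stars to $(Z_{13},Z_{23})$.

We claim that $\hat N$ depends on $Y_{34}$. The number $N$ is
$b_2'/(d_2'b_3')$ times a function of $m_2',m_3'$, or times a constant when
$a=0$. Since $b\tilde c=1-1/\nu$, it is a nonconstant rational function of
\[
(b_2',\ d_2'b_3';\ \tilde c_2',\ \tilde d_2'\tilde c_3').
\]
For $\hat N$, these four numbers are the first two entries of column $4$ of
$HY_{34}$ and of row $4$ of its inverse.

In the stratum $GL_2$, taking $Y_{34}=\matr0110$ gives $N(Y_{13},Y_{23})$.
Taking $Y_{34}=1$ gives four numbers that vary freely with $Y_{14},Y_{24}$, so
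the two values differ. In the stratum $a=0$, the upper right $2\times2$ block
of $H$ is invertible, so $\hat N$ is a nonconstant fractional linear function
of $s(Y_{34})$. This proves the claim.

Let $\Gamma_e=\{\tau=e\}$ for $e\ne0$. It is a point when $a=0$. In the stratum
$GL_2$, $\tau/s$ is a function of $m=s\bar s$, so $\Gamma_e$ is an irreducible
curve parametrized birationally by $m$.

By the claim, $\Gamma_{\hat N}$ moves with $Y_{34}$, so it cannot be a zero of
(\ref{prod}). It must cancel against one of the two denominators. The hatted
and starred pairs are independent and generic. Hence, for generic
$(X_2',X_3')$, one of the following holds:
\begin{itemize}
\item[(i)] $\phi(\Gamma_D)=\Gamma_N$;
\item[(ii)] $\phi^{-1}(\Gamma_N)$ and $\phi(\Gamma_D)$ both equal one fixed set.
\end{itemize}
From now on we omit the primes on $X_2',X_3'$.

Let $a=0$. Then $\tau/s$ is constant, and $t_4/t_1=\psi/b$ for a constant
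$\psi$. In the coordinates $v=-s_1b_3/s_2$ and $v'=-s_1'c_2d_3/c_3$, formula
(\ref{s}) reads $v=v'-1$. The points $\Gamma_N$ and $\Gamma_D$ are $v=\psi$ and
$v'=\psi$, so (i) fails. The scale factors in $v,v'$ are nonconstant, so (ii)
needs both $\psi+1=0$ and $\psi-1=0$. It fails too.

Let $\Sigma=GL_2$. The maps $(\bar s,s)\to(\bar s/e,es)$ carry $\Gamma_1$ to
$\Gamma_e$, and composing $\phi$ with them changes neither quantity in
Lemma \ref{l2}. So in both cases $\Gamma_1$ is a line. As $s\bar s$ has degree
one on it, it is parallel to an axis. After a flip if necessary, $\tau/s$ is
constant.

Write $t_4/t_1=\psi(m)/b$ and $t_3/t_4=\chi(m)\,b/a$. In the coordinates
$v=-s_1b_3/s_2$ and $v'=-s_1'a_2b_3/(s_2a_3)$ we have
\[
\phi:\ \nu_3v=\nu_2v'+m_3,\qquad\Gamma_N:\ v=\psi(m_3),\qquad
\Gamma_D:\ v'=\frac{(\chi\psi)(m_2)}{\chi(m_3)} .
\]
Case (i) says $(\nu\chi\psi)(m_3)=(\nu\chi\psi)(m_2)+m_3\chi(m_3)$. In case
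(ii) the scale factors are not functions of $m_2,m_3$, so the fixed line must
be $s=0$. This gives $\nu\psi=m$ and then $m_2\chi(m_2)=-m_3\chi(m_3)$.
In either case, setting $m_2=m_3$ gives $\chi=0$, a contradiction.
The theorem is proved.

\subsection{Discussion}

For one parameter, the theorem proves that the maps found in \cite{S} form a
complete list, provided $(\eta)$ and the sign variant $(\zeta_-)$ are counted.
We know of no earlier appearance of $(\lambda)$, or of $(\kappa)$ with general
exponents. The map $(\iota)$ is elementary, and we claim no priority for it.

In \cite{S} the TE is deduced from the uniqueness of the solution of the LYBE.
That deduction fails in general: the family $a=b+c$ is single-valued by (B) and
violates the TE by (C). The need for a further condition, on products of six
factors, is discussed in \cite{KR2}. Unique factorization of those products is
sufficient but not necessary. For $(\lambda)$ the TE holds, although the
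product has twelve parameters and lies in a ten-dimensional group.

The theorem concerns algebraic families of invertible matrices with commuting
entries, with the same family at every crossing. By \S2.4, a hypersurface gives
a finite-to-finite correspondence exactly when both mixed volumes are nonzero.
We have not decided which of these multivalued correspondences satisfy the TE.
Maps selected from an infinite set of solutions by extra equations, such as the
nine-dimensional maps of \cite{KR1,IKR}, also lie outside (C).

\end{document}
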